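# Exact work and heat distributions for microscopic heat engines with arbitrarily many levels

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two-stroke heat engines whose working medium has any finite number of energy levels, driven continuously while in contact with a bath. For a family of transition rates obeying detailed balance, we obtain the joint propagator of state and work as a single contour integral of elementary functions. The formula holds at every driving speed. The family includes two bands of arbitrarily placed levels with Glauber rates under linear driving, and an arbitrary spectrum in an Ohmic bath under exponential driving. The known two-level solution is its simplest member. We also prove that the energy of a Glauber–Ising ring with time-dependent coupling evolves, in law, as a sum of independent two-level systems from this family. In all three cases we obtain the joint density of work and heat in the limit cycle.

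## 1. Introduction

In an engine of molecular size, work and heat vary from cycle to cycle by amounts comparable to their means. Fluctuation theorems [1] constrain their distributions but do not determine them. Finding the distributions requires solving an evolution equation with time-dependent coefficients, and few models allow this [2].

For discrete working media, the benchmark is the engine of Chvosta, Einax, Holubec, Ryabov and Maass [3]. Building on [4], they obtained the work and heat densities for two linearly driven levels with Glauber rates. They proposed further levels and nonlinear driving as extensions.

Later exact results cover two levels under piecewise constant driving [5], a molecular zipper driven unidirectionally [6], and Otto cycles in which level motion and thermal contact alternate [7]. If the dynamics maps thermal states to thermal states, as it does for a harmonic ladder, the work generating function follows from a scalar differential equation [8]. General $N$-state media have been treated for slow driving [9]. To our knowledge, no closed form of the finite-time work density is available for a continuously driven medium with an arbitrary spectrum and transitions in both directions.

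In this paper we derive such a closed form, equations (8)–(10). It holds for any number of levels, any spacings and degeneracies, and any initial state. A second result, equation (17), carries the solution over to an interacting spin ring of any even length with local dynamics.

Two of our tools are classical. Integrals of products of powers solve the Jordan–Pochhammer and Knizhnik–Zamolodchikov equations [10], and have been used for driven quantum systems [11]. The fermionic form of Glauber dynamics is due to Felderhof [12]. It has been applied to energy-biased trajectories at fixed coupling [13]. The kink statistics at the end of an annealing run have also been studied [14]. What we add is a family of thermal rates to which the integrals apply, the full work propagator for this family, and the decomposition of the whole energy history of the driven ring.

Section 2 defines the engines. Section 3 derives the densities, first for one stroke, then for the limit cycle, and finally for the ring. Section 4 treats the performance, and section 5 discusses special cases.

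## 2. Description of the engine and its limit cycle

### 2.1. Generic stroke

The medium has levels $E_i(t)$, $i=1,\dots,N$, continuously differentiable in time, and is coupled to a bath at inverse temperature $\beta$. Its state $\mathsf D(t)$ is a Markov process with occupation probabilities obeying

$$
\dot p_i=\sum_{l\ne i}(\lambda_{il}p_l-\lambda_{li}p_i),\tag{1}
$$

where $\lambda_{ij}(t)$ is the rate of the transition $j\to i$.

Assign to each level a sign $s_i=\pm1$ and a real constant $a_i\neq0$, and put $x_i(t)=s_i\mathrm e^{-\beta E_i(t)}$. We consider the rates

$$
\lambda_{ij}=a_i\beta(\dot E_i-\dot E_j)\frac{x_i}{x_j-x_i}
=\frac{a_i\beta(\dot E_i-\dot E_j)}{s_is_j\,\mathrm e^{\beta(E_i-E_j)}-1}.\tag{2}
$$

We assume that, for some $\kappa=\pm1$, the following hold throughout the stroke:

1. $x_1>x_2>\dots>x_N$.
2. $\kappa a_is_i>0$ for every $i$.
3. For each $i<N$, either $\dot E_{i+1}\equiv\dot E_i$ or $\kappa(\dot E_{i+1}-\dot E_i)>0$.

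A maximal set of levels with identical velocities is called a *band*, and we assume that there are at least two bands. The rates vanish within a band and are positive between bands. They obey detailed balance with the weights $|a_i|\mathrm e^{-\beta E_i}$.

The velocities in (2) are only a convenient parametrization. In the following two models they combine with the $a_i$ to give standard rates. In both, $d_i>0$ is the degeneracy, or more generally the statistical weight, of level $i$.

*Glauber model.* The levels form two bands $\mathcal A$ and $\mathcal B$, moving with constant velocities $v_{\mathcal A}$ and $v_{\mathcal B}=v_{\mathcal A}+v$, where $v\ne0$. The spacings within each band are arbitrary, and the bands may cross. Transitions between the bands occur at the rates

$$
\lambda_{ij}=\frac{\nu d_i}{1+\mathrm e^{\beta(E_i-E_j)}}.\tag{3}
$$

This is (2) with $s_i=1$ on $\mathcal A$, $s_i=-1$ on $\mathcal B$, and

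$$
a_i=\frac{s_i\nu d_i}{\beta v},\qquad \kappa=\operatorname{sgn}v.\tag{4}
$$

One example is a gated quantum dot that holds at most one electron in any number of equally coupled orbitals. The medium of [3] is the case $N=2$, $d_1=d_2=1$.

*Ohmic model.* An arbitrary spectrum $\epsilon_1<\dots<\epsilon_N$ is rescaled as $E_i(t)=\epsilon_i\mathrm e^{\alpha t}$, where $\alpha\neq0$. All pairs of levels are connected by the golden-rule rates of an Ohmic bath with uniform coupling,

$$
\lambda_{ij}=\gamma d_i\,\frac{E_i-E_j}{\mathrm e^{\beta(E_i-E_j)}-1}.\tag{5}
$$

This is (2) with

$$
s_i=1,\qquad a_i=\frac{\gamma d_i}{\beta\alpha},\qquad\kappa=\operatorname{sgn}\alpha.\tag{6}
$$

In both models $|a_i|$ compares a relaxation rate with a driving rate. It generalizes the reversibility parameter of [3].

### 2.2. Periodic driving

A cycle consists of two strokes with durations $t_\pm$ and inverse temperatures $\beta_\pm$. The second stroke returns the levels to their initial positions, and the period is $t_{\rm p}=t_++t_-$.

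Let $\mathbb R^\pm$ be the transition matrices of the two strokes. They are given explicitly in (14) below. Any two levels are connected by at most two jumps, so these matrices have positive entries. The engine therefore approaches a unique limit cycle. Its initial distribution $p^{\rm stat}$ is the normalized fixed vector of $\mathbb R^-\mathbb R^+$. The component $p_j^{\rm stat}$ is proportional to the minor of $\mathbb I-\mathbb R^-\mathbb R^+$ with row and column $j$ deleted.

## 3. Probability densities for work and heat

The work done on the medium is $\mathsf W(t)=\int_0^t\dot E_{\mathsf D(t')}(t')\,\mathrm dt'$. Let $G_{ij}(w,t)$ be the joint density of $\mathsf W(t)=w$ and $\mathsf D(t)=i$, given $\mathsf D(0)=j$. It satisfies the standard equation [3, 15]

$$
\mathcal D_iG_{ij}=\sum_{l\neq i}(\lambda_{il}G_{lj}-\lambda_{li}G_{ij}),\qquad
\mathcal D_i=\partial_t+\dot E_i\,\partial_w,\tag{7}
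$$

with $G_{ij}(w,0)=\delta_{ij}\delta(w)$. A Fourier transform in $w$ turns (7) into a linear system of ordinary differential equations with continuous coefficients. Hence (7) has only one solution whose support in $w$ is bounded, and it suffices to exhibit it.

### 3.1. Generic stroke

Introduce

$$
\Delta_l=E_l(t)-E_l(0),\qquad y_l=x_l(0),\qquad z_l=\mathrm e^{\beta w}x_l(t)=y_l\,\mathrm e^{\beta(w-\Delta_l)}.
$$

Let $I_l$ be the real segment with ends $y_l$ and $z_l$, and define

$$
\Lambda(\xi)=\prod_{l=1}^N\left(\frac{\xi-y_l}{\xi-z_l}\right)^{a_l}.
$$

Each factor is taken on its principal branch. It is analytic off $I_l$ and tends to one at infinity.

**Main result.** Under conditions 1–3,

$$
G_{ij}(w,t)=\delta_{ij}\,S_j(t)\,\delta(w-\Delta_j)+g_{ij}(w,t),\tag{8}
$$

where

$$
S_j(t)=\prod_{l\neq j}\left(\frac{y_j-y_l}{y_j-y_l\,\mathrm e^{\beta(\Delta_j-\Delta_l)}}\right)^{a_l},\tag{9}
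$$

$$
g_{ij}(w,t)=\beta\,|a_iz_i|\oint_{C}\frac{\mathrm d\xi}{2\pi\mathrm i}\,
\frac{\Lambda(\xi)}{(\xi-z_i)(\xi-y_j)}.\tag{10}
$$

The contour $C$ encircles, counterclockwise, exactly those segments $I_l$ for which $\kappa\Delta_l<\kappa w$.

We prove this in five steps.

*Step 1: the contour exists.* Condition 3 gives $\kappa\Delta_1\le\dots\le\kappa\Delta_N$. Suppose that $\Delta_m\neq\Delta_{m+1}$ and that $w$ lies in the closed interval between them. By condition 1, both $(y_l)$ and $(z_l)$ are strictly decreasing. Hence

$$
I_1,\dots,I_m\subset[\min(y_m,z_m),\infty),\qquad
I_{m+1},\dots,I_N\subset(-\infty,\max(y_{m+1},z_{m+1})].
$$

These half-lines are disjoint. If $s_m\ne s_{m+1}$, the origin separates them. If $s_m=s_{m+1}$, then $(z_m-y_m)(z_{m+1}-y_{m+1})\le0$, so that

$$
z_m\ge y_m>y_{m+1}\ge z_{m+1}\qquad\text{or}\qquad y_m\ge z_m>z_{m+1}\ge y_{m+1}.
$$

Thus $C$ exists and can be held fixed under small changes of $w$ and $t$. It follows that $g_{ij}$ is continuously differentiable in each strip between consecutive curves $w=\Delta_l(t)$, up to the boundary.

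If $w$ lies outside the interval between $\Delta_1$ and $\Delta_N$, the contour encloses either no segment or all of them. The integrand is $O(\xi^{-2})$ at infinity, so $g_{ij}=0$ in both cases.

*Step 2: the equation holds inside each strip.* For fixed $\xi$, put

$$
\psi_i=\frac{a_iz_i\,\Lambda(\xi)}{\xi-z_i}.
$$

We have $\mathcal D_iz_l=\beta(\dot E_i-\dot E_l)z_l$, and in particular $\mathcal D_iz_i=0$. Therefore

$$
\mathcal D_i\psi_i=\sum_{l\ne i}\frac{\beta(\dot E_i-\dot E_l)\,a_ia_lz_iz_l\,\Lambda}{(\xi-z_i)(\xi-z_l)}.\tag{11}
$$

In (2), every $x_l$ may be replaced by $z_l$, since the common factor cancels. This gives

$$
\lambda_{il}\psi_l-\lambda_{li}\psi_i=
\frac{\beta(\dot E_i-\dot E_l)\,a_ia_lz_iz_l\,\Lambda}{z_l-z_i}
\left(\frac1{\xi-z_l}-\frac1{\xi-z_i}\right),
$$

which is the $l$th term of (11). So $(\psi_i)$ solves (7) for every $\xi$ off the segments. By condition 2, $|a_iz_i|=\kappa a_iz_i$, and hence

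$$
g_{ij}=\kappa\beta\oint_C\frac{\mathrm d\xi}{2\pi\mathrm i}\,\frac{\psi_i}{\xi-y_j}.
$$

Differentiating under the integral shows that $g_{ij}$ solves (7) inside each strip.

*Step 3: the jumps between strips.* Let $\mathcal P$ be a band with common displacement $\Delta_{\mathcal P}$. At $w=\Delta_{\mathcal P}$, the segments $I_l$ with $l\in\mathcal P$ shrink to the distinct points $y_l=z_l$. By the ordering of $(y_l)$ and $(z_l)$, no other segment contains these points.

When $\kappa w$ increases through $\kappa\Delta_{\mathcal P}$, the contour gains a small circle around each of these points. On the circles, the factors of $\Lambda$ with $l\in\mathcal P$ tend uniformly to one as $w\to\Delta_{\mathcal P}$.

Take $i\notin\mathcal P$. In this limit, the only possible singularity inside the circles is the simple pole at $\xi=y_j$. It is present exactly when $j\in\mathcal P$, and the remaining factors of $\Lambda$ then equal $S_j$ at the pole. The sign $\kappa$ from the direction of crossing cancels the prefactor $\kappa$. Thus, for $i\notin\mathcal P$,

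$$
g_{ij}(\Delta_{\mathcal P}+0,t)-g_{ij}(\Delta_{\mathcal P}-0,t)=
\begin{cases}\dfrac{\beta a_iz_i}{y_j-z_i}\,S_j,& j\in\mathcal P,\\[2ex]0,&j\notin\mathcal P.\end{cases}\tag{12}
$$

*Step 4: the singular terms balance.* A jump of size $h$ across $w=\Delta_{\mathcal P}(t)$ contributes

$$
(\dot E_i-\dot\Delta_{\mathcal P})\,h\,\delta(w-\Delta_{\mathcal P})
$$

to $\mathcal D_ig_{ij}$. For $i\in\mathcal P$ this vanishes, whatever the value of $h$. For $i\notin\mathcal P$ we use (12), noting that $y_j=z_j$ on the curve $w=\Delta_j$. The total contribution for $i\ne j$ is then

$$
\lambda_{ij}\,S_j\,\delta(w-\Delta_j).
$$

This includes the case where $i$ and $j$ share a band, because then $\lambda_{ij}=0$. It is exactly the gain term that the delta function in (8) produces on the right-hand side of (7).

For $i=j$ the jumps contribute nothing, and $\mathcal D_j[S_j\delta(w-\Delta_j)]=\dot S_j\,\delta(w-\Delta_j)$. Logarithmic differentiation of (9) gives

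$$
\frac{\dot S_j}{S_j}=\sum_{l\neq j}a_l\beta(\dot E_j-\dot E_l)\frac{z_l}{z_j-z_l}\bigg|_{w=\Delta_j}=-\sum_{l\ne j}\lambda_{lj}.\tag{13}
$$

This matches the loss term in (7). Hence (8) solves (7) in the sense of distributions for $t>0$.

*Step 5: the initial condition.* As $t\to0$, the support of $g_{ij}$ shrinks to $w=0$, and each $I_l$ shrinks to $y_l$. We may then take $C$ to be a union of fixed small circles, so $g_{ij}$ remains bounded. Consequently $\int|g_{ij}|\,\mathrm dw\to0$, while $S_j\to1$. This gives the initial condition and completes the proof.

For evaluation, $C$ can be opened into a vertical line through any point $\xi_0$ in the gap found in step 1:

$$
g_{ij}=-\frac{\beta|a_iz_i|}{\pi}\int_0^\infty\mathrm d\eta\;
\operatorname{Re}\frac{\Lambda(\xi)}{(\xi-z_i)(\xi-y_j)}\bigg|_{\xi=\xi_0+\mathrm i\eta}.
$$

In the Glauber model one can always take $\xi_0=0$.

### 3.2. Periodic driving

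Let $G^\pm_{ij}(w)$ be the propagators (8) of the two complete strokes. The transition matrices of section 2.2 are

$$
R^\pm_{ij}=\int G^\pm_{ij}(w)\,\mathrm dw.\tag{14}
$$

Consider a path that starts the cycle in level $j$ and ends the first stroke in level $l$. By the first law, the heat it absorbs in that stroke is $q=u_{lj}-w_+$. Here $w_+$ is the work in the first stroke and $u_{lj}=E_l(t_+)-E_j(0)$.

Given the intermediate level, the two strokes are independent. The joint density of the total work $w$ and the heat $q$ taken from the first bath is therefore

$$
\rho(w,q)=\sum_{i,l,j}G^-_{il}(w+q-u_{lj})\,G^+_{lj}(u_{lj}-q)\,p^{\rm stat}_j.\tag{15}
$$

Its marginal in $w$ is the work density of the limit cycle. The density of the total heat $q'$ taken from both baths is

$$
\chi(q')=\sum_{i,l,j}\int\mathrm dw_+\;G^-_{il}\big(E_i(0)-E_j(0)-q'-w_+\big)\,G^+_{lj}(w_+)\,p_j^{\rm stat}.
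$$

Intermediate times and cycles with more strokes are treated by composing the propagators in the same way.

### 3.3. An interacting working medium

Consider a ring of $L\ge4$ Ising spins, with $L$ even and

$$
H=-J(t)\sum_r\sigma_r\sigma_{r+1}.
$$

Each spin flips at the Glauber rate $\nu/(1+\mathrm e^{\beta\,\delta H})$, where $\delta H$ is the energy change. For now, $J(t)$ and $\beta(t)$ may be arbitrary bounded, piecewise continuous periodic protocols.

The domain walls $n_r=(1-\sigma_r\sigma_{r+1})/2$ form a Markov process. Their number is even, say $2\mathsf M$, and $H=J(4\mathsf M-L)$. Put $f=1/(1+\mathrm e^{4\beta J})$. On two adjacent bonds, a wall hops at rate $\nu/2$, a pair is created at rate $\nu f$, and a pair is annihilated at rate $\nu(1-f)$.

For each $k=\pi/L,3\pi/L,\dots,\pi-\pi/L$, let $\mathsf N_k(t)\in\{0,1\}$ be an independent two-state process with rates

$$
0\to1:\quad4\nu f\cos^2(k/2),\qquad\qquad 1\to0:\quad4\nu(1-f)\sin^2(k/2).\tag{16}
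$$

**Decomposition.** If the ring and all the $\mathsf N_k$ are in their limit cycles, then

$$
\{\mathsf M(t)\}_{t\ge0}\ \overset{\rm law}{=}\ \Big\{\sum_k\mathsf N_k(t)\Big\}_{t\ge0}.\tag{17}
$$

To prove this, we apply the Jordan–Wigner transformation to the walls [12]. Since their number is even, the fermions obey $c_{L+1}=-c_1$. The forward generator is

$$
\mathbb L=\nu\sum_r\Big[\tfrac12(c_r^\dagger c_{r+1}+c_{r+1}^\dagger c_r)+f\,c_r^\dagger c_{r+1}^\dagger+(1-f)\,c_{r+1}c_r-f-(\tfrac12-f)(n_r+n_{r+1})\Big].
$$

Write $c_r=L^{-1/2}\sum_k\mathrm e^{\mathrm ikr}c_k$, with $k$ running over the values above and their negatives, and set $B_k^\dagger=\mathrm i\,c_k^\dagger c_{-k}^\dagger$. Using $\sum_{k>0}\cos k=0$, we find

$$
\mathbb L=\nu\sum_{k>0}\Big[2f\sin k\;B_k^\dagger+2(1-f)\sin k\;B_k+(\cos k-1+2f)(n_k+n_{-k})-2f(1+\cos k)\Big].\tag{18}
$$

For each set $K$ of positive momenta, define

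$$
|K\rangle=\prod_{k\in K}\big[\tan(k/2)\,B_k^\dagger\big]\,|0\rangle.
$$

These vectors do not depend on time, and their span $\mathcal V$ is invariant under (18). In this basis the $k$th term has off-diagonal elements

$$
2\nu f\sin k\cot(k/2)=4\nu f\cos^2(k/2),\qquad
2\nu(1-f)\sin k\tan(k/2)=4\nu(1-f)\sin^2(k/2).
$$

Its diagonal elements are the negatives of these two numbers. Thus $\mathbb L$ acts on $\mathcal V$ as the generator of the independent processes (16).

Three further facts complete the argument.

First, let $\langle\Sigma|$ be the functional that sums a vector over all wall configurations. Conservation of probability gives $\langle\Sigma|\mathbb L=0$. The generator on $\mathcal V$ is irreducible, so $\langle\Sigma|K\rangle$ is independent of $K$. Taking $K=\emptyset$ shows that it equals one.

Second, the product of the periodic distributions of the $\mathsf N_k$ defines a vector in $\mathcal V$. This vector has sum one and is fixed by the one-period propagator of the wall process. That propagator has positive entries, so its normalized fixed vector is unique. The product is therefore the limit cycle of the walls.

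Third, $|K\rangle$ contains exactly $2|K|$ walls. The projector onto $\mathsf M=m$ thus acts on $\mathcal V$ as the indicator of $|K|=m$.

Every multi-time probability of $\mathsf M$ is obtained by applying propagators and these projectors to the initial vector, and then applying $\langle\Sigma|$. By the three facts, it equals the corresponding probability for $\sum_k\mathsf N_k$. This proves (17).

Work and heat are functionals of the history of $\mathsf M$. The ring is therefore energetically equivalent to $L/2$ independent two-level systems with energies $\mp2J(t)$.

Now let $J$ be linear in each stroke. Each of these systems is then the Glauber model (3), with $v=4\dot J$ and weights $4\sin^2(k/2)$ and $4\cos^2(k/2)$ for the states $0$ and $1$. If $\rho_k$ denotes its density (15), the joint density of work and heat for the ring is the convolution

$$
\rho_{\rm ring}=\rho_{\pi/L}*\rho_{3\pi/L}*\dots*\rho_{\pi-\pi/L}.\tag{19}
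$$

The two weights differ for every $k\ne\pi/2$, so this case is not covered by the two-level solution of [3].

## 4. Engine performance

Let the first bath be the hot one, and take averages with the density (15). The output work, power and efficiency are

$$
W_{\rm out}=-\langle w\rangle,\qquad P_{\rm out}=\frac{W_{\rm out}}{t_{\rm p}},\qquad\mu=\frac{W_{\rm out}}{\langle q\rangle}.
$$

Because (15) is a joint density, it also determines the power fluctuations, the correlation between work and heat, and the law of the fluctuating efficiency $-w/q$ on the event $q\neq0$.

For operation over many cycles, define

$$
\mathbb T(\omega)=\widehat{\mathbb G}^-(\omega)\,\widehat{\mathbb G}^+(\omega),\qquad
\widehat G_{ij}^\pm(\omega)=\int\mathrm e^{\omega w}G^\pm_{ij}(w)\,\mathrm dw.
$$

The work in $n$ cycles has the generating function $\sum_{ij}[\mathbb T(\omega)^n]_{ij}\,p^{\rm stat}_j$. For real $\omega$, the matrix $\mathbb T$ has positive entries. Its largest eigenvalue $\tau(\omega)$ gives the scaled cumulant generating function $\ln\tau(\omega)$ per cycle.

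For the ring, (17) makes every cumulant a sum over $k$. The summands are continuous on $[0,\pi]$, because the sum of the two rates (16) stays bounded away from zero. Each cumulant per spin therefore converges to an integral over $k$. Whenever the limiting output per spin is nonzero, the relative power fluctuations are $O(L^{-1/2})$. Taking $n\to\infty$ and then $L\to\infty$, the scaled cumulant generating function per cycle and per spin is

$$
\varphi(\omega)=\int_0^\pi\frac{\mathrm dk}{2\pi}\,\ln\tau_k(\omega).\tag{20}
$$

This function is analytic on the whole real axis. For $0<k<\pi$, the eigenvalue $\tau_k$ is simple by the Perron–Frobenius theorem. At $k=0$ and $k=\pi$, one of the rates (16) vanishes and $\mathbb T_k$ is triangular. A path that stays in one level for a full cycle does no net work. The two eigenvalues are therefore $1$ and a survival probability smaller than one, so $\tau_k$ is again simple.

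The entries of $\mathbb T_k$ are entire in $\omega$ and jointly continuous in $k$ and $\omega$. By compactness of $[0,\pi]$, the integrand of (20) is analytic in a neighbourhood of each real $\omega$, uniformly in $k$.

The long-time work statistics of the Ising engine thus have no dynamical phase transition, at any driving speed. This contrasts with the time-integrated energy of the undriven chain, whose large deviations do show one [13].

## 5. Discussion

We first recover the two-level result. For $N=2$, substitute $\vartheta=(\xi-z_1)/(\xi-y_2)$ in the integral for $g_{12}$. Up to a prefactor, it becomes the constant term in the Laurent series of

$$
(1-\vartheta_1/\vartheta)^{a_1}(1-\vartheta/\vartheta_2)^{-a_2},\qquad
\vartheta_1=\frac{y_1-z_1}{y_1-y_2},\qquad\vartheta_2=\frac{z_2-z_1}{z_2-y_2}.
$$

The binomial series converge for short strokes, and the result extends by analyticity:

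$$
g_{12}=\frac{\beta|a_1z_1|}{z_1-y_2}
\left(\frac{y_1-y_2}{z_1-y_2}\right)^{a_1}
\left(\frac{z_1-y_2}{z_1-z_2}\right)^{a_2}
{}_2F_1\!\left(-a_1,a_2;1;\frac{\vartheta_1}{\vartheta_2}\right).\tag{21}
$$

In the variables $a,c,x,y$ of [3], we have $a_1=-a_2=a$ and $(y_1,z_1,y_2,z_2)\propto(1,\,1/x,\,-c,\,-cy)$. Pfaff's transformation turns (21) into

$$
\beta a\,x^a\,\frac{(1+cy)^a}{(1+cx)^{1+a}}\;
{}_2F_1\!\left(1+a,-a;1;-\frac{c(1-x)(1-y)}{(1+cx)(1+cy)}\right).
$$

This is the element $G_{21}$ of [3], where the two levels are numbered in the opposite order.

For general $N$, the density of one stroke has a simple structure. Its delta functions come from paths without transitions. Its continuous part is analytic between consecutive level displacements $\Delta_l$, and (12) gives its jumps when the initial and final levels lie in different bands. For given $\beta$ and $a_l$, the propagator depends on the protocol only through its endpoints.

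In special cases the density is elementary. If all $a_l$ are negative integers, the integrand of (10) is rational, with poles only at the $y_l$. The continuous part is then a piecewise polynomial in $\mathrm e^{\beta w}$.

The algebra of step 2 also gives an identity for the whole work distribution. Take the Ohmic model with $\alpha<0$, so that all $a_l<0$. For $\zeta\ge0$, put

$$
\Phi_i=(1+\zeta z_i)^{-1}\prod_l(1+\zeta z_l)^{a_l}.
$$

Then

$$
\mathcal D_i\Phi_i=\Phi_i\sum_{l\ne i}\frac{a_l\beta(\dot E_i-\dot E_l)\,\zeta z_l}{1+\zeta z_l}=-\sum_{l\neq i}\lambda_{li}(\Phi_l-\Phi_i).
$$

This is the backward equation, so the mean of $\Phi_{\mathsf D(t)}$, evaluated at $w=\mathsf W(t)$, is constant in time. Moreover, $\Phi_i$ is the Laplace transform of a weighted sum of independent gamma variables. For a medium starting in level $j$, it follows that

$$
\mathrm e^{\beta\mathsf W(t)}\sum_l\Gamma_l\,\mathrm e^{-\beta E_l(t)}\ \overset{\rm law}{=}\ \sum_l\Gamma_l'\,\mathrm e^{-\beta E_l(0)}.\tag{22}
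$$

Given the path, the $\Gamma_l$ are independent unit-scale gamma variables with shapes $|a_l|+\delta_{l,\mathsf D(t)}$. The $\Gamma_l'$ are independent with shapes $|a_l|+\delta_{lj}$.

Equation (22) is a finite-speed version of the reversible relation $\mathrm e^{\beta W}Z(t)=Z(0)$ between work and partition functions. Unlike the Jarzynski equality [1], it equates distributions, and it does not require an equilibrium initial state.

As $t\to\infty$, all levels merge at zero. With $A=\sum_l|a_l|$, the conservation law becomes

$$
\big\langle(1+\zeta\,\mathrm e^{\beta\mathsf W(\infty)})^{-A-1}\big\rangle=\prod_l(1+\zeta y_l)^{-|a_l|-\delta_{lj}}.
$$

This is the classical transform of a Dirichlet mean [16]. The variables involved are bounded, so comparing powers of $\zeta$ identifies the law:

$$
\mathsf W(\infty)\ \overset{\rm law}{=}\ \beta^{-1}\ln\sum_l\mathsf X_l\,\mathrm e^{-\beta E_l(0)},
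$$

where $(\mathsf X_l)$ has the Dirichlet distribution with parameters $|a_l|+\delta_{lj}$.

## 6. Conclusions

We have extended the exactly solvable two-level engine to media with any number of levels. One contour integral covers two linearly driven bands with Glauber rates and an exponentially driven arbitrary spectrum with Ohmic rates. Through the decomposition (17), it also gives the work and heat densities of an interacting spin ring.

The solution relies on the form (2) of the rates. It does not cover arbitrary couplings between pairs of levels, an Ising ring in a magnetic field, or simultaneous contact with baths at different temperatures. Whether comparable formulas exist in those settings remains open.
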